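\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GL}{\operatorname{GL}}

\title[The membership problem for $3$-manifold groups]{A short solution to the membership problem for $3$-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Friedl and Wilton that membership in finitely generated subgroups of 3-manifold groups is uniformly decidable. Non-membership is certified by a finite list of integer matrices and vectors.
\end{abstract}

\maketitle

\section{Introduction}

In 1911 Dehn \cite{De11} asked for procedures which decide, in a group given by generators and relations,
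\begin{enumerate}
\item whether a given element is trivial (the Word Problem);
\item whether two given elements are conjugate (the Conjugacy Problem).
\end{enumerate}
A third problem of the same kind, which contains the first, is to decide
\begin{enumerate}
\item[(3)] whether a given element is a product of other given elements and their inverses (the Membership Problem).
\end{enumerate}
All three are unsolvable for finitely presented groups in general, and all three are solvable for fundamental groups of compact 3-manifolds. For the Word Problem this follows from Perelman's Geometrization Theorem \cite{Pe} and work of Hempel \cite{He87}. The Conjugacy Problem was solved by Pr\'eaux (see the survey \cite{AFW15b}), and the Membership Problem by Friedl and Wilton \cite{FW16}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Friedl--Wilton]\label{thm:main}
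There is a single algorithm which, given a finite presentation $\langle A\mid R\rangle$ of the fundamental group $\pi$ of a compact $3$-manifold and words $w_1,\dots,w_k,z$ in $A^{\pm1}$, decides whether $z$ belongs to the subgroup $\langle w_1,\dots,w_k\rangle$ of $\pi$.
\end{theorem}

The manifold is not part of the input. It may be reducible or non-orientable, and it may have boundary. Our proof rests on the following.
\begin{enumerate}
\item The Geometrization Theorem, used only as an existence statement.
\item The structure of subgroups of hyperbolic 3-manifold groups, which comes from tameness \cite{Ag04,CG06} and virtual specialness \cite{Ag13,Wi21}.
\item Two classical facts: Britton's Lemma, and M.~Hall's theorem on subgroups of free groups.
\item An elementary algorithm for orbits of commuting integer matrices, which we prove here.
\end{enumerate}
The first two are also used in \cite{FW16}. We do without the other main tools of that paper, namely the folding algorithm of Kapovich--Weidmann--Miasnikov, the algorithms of normal surface theory, and double coset separability. Our algorithm never has to recognize a 3-manifold or any of its pieces.

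Section~\ref{sec:earlier} reviews the earlier proof. In Section~\ref{sec:statement} we split Theorem~\ref{thm:main} into an algebraic and a topological statement. Section~\ref{sec:prelim} contains three lemmas on integer matrices, and the two statements are proved in Section~\ref{sec:proof}. We close in Section~\ref{sec:end} with an example and two questions.

\subsection*{Conventions.} Manifolds are compact and connected, and graphs are finite and connected. Groups act on the right. A \emph{representation} of a group is a linear action on some $\Z^n$.

\section{Separability and the earlier solution}\label{sec:earlier}

Let $\pi=\langle A\mid R\rangle$ and $H=\langle w_1,\dots,w_k\rangle$. If $z\in H$, then we can confirm this by listing all products of the $w_i^{\pm1}$ and all consequences of $R$. So the whole problem is to find a checkable witness when $z\notin H$. The classical witness, going back to Mal'cev, is a finite quotient in which the image of $z$ avoids the image of $H$. For 3-manifold groups such a quotient need not exist \cite{BKS87}.

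Friedl and Wilton instead apply the folding algorithm for graphs of groups \cite{KWM05} to the prime and JSJ decompositions. This requires three further algorithms. The first enumerates the geometric pieces, using normal surface theory. The second decides membership in double cosets, using separability theorems of Niblo and Wise. The third computes intersections with peripheral subgroups, by separate arguments for hyperbolic, product and Seifert fibred pieces. The account in \cite{AFW15b} follows the same route.

We return to the classical strategy, but with a more flexible witness.

\section{The statement of a more general theorem}\label{sec:statement}

We need three definitions. The first term is borrowed from the theory of algebraic groups.
\begin{enumerate}
\item A subgroup of a group $G$ is \emph{observable} if it is the stabilizer of a non-zero vector in some representation of $G$.
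\item The group $G$ is \emph{subgroup observable} if all of its finitely generated subgroups are observable.
\item We write $\CC$ for the class of fundamental groups of graphs of groups with subgroup observable vertex groups and finitely generated free abelian (possibly trivial) edge groups.
\end{enumerate}
Theorem~\ref{thm:main} is an immediate consequence of the next two results.

\begin{theorem}\label{thm:general}
There is a single algorithm which, given a finite presentation of a group $\pi$ and words $w_1,\dots,w_k,z$, decides whether $z\in\langle w_1,\dots,w_k\rangle$, provided that some finite-index subgroup of $\pi$ embeds in a group in $\CC$.
\end{theorem}

\begin{proposition}\label{prop:topology}
Every $3$-manifold group has a finite-index subgroup which embeds in a group in $\CC$.
\end{proposition}

The idea behind Theorem~\ref{thm:general} is as follows. The action on the cosets of $H$ shows that $z\notin H$, and reading the words $w_1,\dots,w_k,z$ visits only finitely many cosets. We replace these cosets by integer vectors. The vertex groups then act by matrices, and each edge acts by a partial bijection which matches finitely many orbits of the edge group. That the orbits match is a decidable condition, and by Britton's Lemma it is enough to guarantee that $z\notin H$.

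The matching condition is a counterpart of the foldedness condition of \cite{KWM05} and of the gluing condition for pre-covers (see for instance \cite{Wil08}). As in \cite{KWM05}, it matters that subgroups of edge groups are finitely generated. Passing to a finite cover and doubling, in Proposition~\ref{prop:topology}, is taken from \cite{FW16}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Orbits of commuting matrices}

For a homomorphism $\alpha\colon\Z^d\to\GL_n(\Z)$ and vectors $u_1,u_2\in\Z^n$ we put
\[ T_\alpha(u_1,u_2)=\{a\in\Z^d : u_1\alpha(a)=u_2\}. \]
This set is empty or a coset of a subgroup. To \emph{compute} it means to report that it is empty, or to give one of its elements and generators of the subgroup. The following lemma is known in greater generality \cite{BBCIL96,EO03}. We include a proof, which uses the logarithm map familiar from Dirichlet's unit theorem.

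\begin{lemma}\label{lem:orbit}
The set $T_\alpha(u_1,u_2)$ can be computed from $\alpha$, $u_1$ and $u_2$.
\end{lemma}

\begin{proof}
We may assume that $u_1\neq0$. Let $U$ be the rational span of the orbit of $u_1$, let $\bar\alpha(a)$ be the restriction of $\alpha(a)$ to $U$, and let $E$ be the rational algebra spanned by the $\bar\alpha(a)$. Linear algebra gives bases of $U$ and $E$. Since $E$ is commutative and $U=u_1E$, the map $X\mapsto u_1X$ is a bijection from $E$ to $U$. If no invertible $X\in E$ satisfies $u_1X=u_2$, then our set is empty. Otherwise we find this $X$, and we have to solve $\bar\alpha(a)=X$.

Let $\chi_1,\dots,\chi_m$ be the ring homomorphisms $E\to\C$. For $Y\in E^\times$, with Jordan decomposition $Y=Y_{\rm s}Y_{\rm u}$, put
\[ \lambda(Y)=\big(\log|\chi_1(Y)|,\dots,\log|\chi_m(Y)|,\ \log Y_{\rm u}\big). \]
Then $\lambda$ is a homomorphism to a finite-dimensional real vector space, and its values can be computed to any precision. The $Y_{\rm s}$ are simultaneously diagonalizable with eigenvalues $\chi_i(Y)$, so a bound on $\lambda(Y)$ gives a bound on $Y$. The group $\bar\alpha(\Z^d)$ preserves the lattice $U\cap\Z^n$, so on this group $\lambda$ has finite kernel and discrete image. Hence there are a basis $b_1,\dots,b_d$ of $\Z^d$ and integers $s\geq 0$, $q\geq1$ such that
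\begin{enumerate}
\item $\lambda\bar\alpha(b_1),\dots,\lambda\bar\alpha(b_s)$ are linearly independent over $\R$, and
\item $\bar\alpha(b_j)^q=1$ for all $j>s$.
\end{enumerate}
Both conditions can be confirmed when they hold, the first by approximating a Gram determinant. So a search finds such data.

If $a=\sum x_jb_j$ satisfies $\bar\alpha(a)=X$, then $\sum_{j\leq s}x_j\,\lambda\bar\alpha(b_j)=\lambda(X)$. By (1) this gives a computable bound on $x_1,\dots,x_s$. By (2) the other $x_j$ matter only modulo $q$. Finitely many exact checks therefore list the solutions as a finite union of cosets of $\langle qb_{s+1},\dots,qb_d\rangle$.
\end{proof}

\subsection{Observable subgroups}

Recall that $L$ is a \emph{retract} of $G$ if some homomorphism $G\to L$ is the identity on $L$. The next lemma adapts an argument of Louder--McReynolds--Patel \cite{LMP17} for free and surface groups. Kharlampovich--Vdovina \cite{KV24} prove a related result for virtually special groups.

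\begin{lemma}\label{lem:criterion}
Let $L$ be a subgroup of $G$, and let $G_0$ be a finite-index subgroup of $G$ which has a faithful representation. If $L_0=L\cap G_0$ is a retract of $G_0$, or the kernel of a homomorphism $G_0\to\Z$, then $L$ is observable in $G$.
\end{lemma}

\begin{proof}
There are homomorphisms $\varphi,\psi\colon G_0\to\GL_n(\Z)$ which agree exactly on $L_0$. Indeed, for a retraction $r$ take $\varphi$ faithful and $\psi=\varphi\circ r$. For $L_0=\ker p$ take $\varphi=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and $\psi$ trivial. Let $G_0$ act on the module $U$ of integer $n\times n$ matrices by $X\cdot g=\varphi(g)^{-1}X\psi(g)$. The stabilizer of the identity matrix $I$ is $L_0$.

In the induced representation $U\otimes_{\Z G_0}\Z G$ consider the vector
\[ u=\sum_{l\in L_0\backslash L} I\otimes l, \]
which is fixed by $L$. Its terms lie in distinct summands of the decomposition $\bigoplus_{g\in G_0\backslash G}U\otimes g$. So $u\neq0$, and if $ug=u$ then $I\otimes g=I\otimes l$ for some $l\in L$. This means that $gl^{-1}$ lies in $G_0$ and fixes $I$. Hence $g\in L$.
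\end{proof}

We will use observability to copy a small part of an arbitrary action into a representation.

\begin{lemma}\label{lem:copy}
Let a subgroup observable group $G$ act on a set $\Omega$, and let $X\subset\Omega$ be finite. Let $S\subset G$ be the union of a finite set containing $1$ and of finitely many finitely generated abelian subgroups. Then there are a faithful representation $U$ of $G$ and a map $\iota\colon X\to U$ such that
\[ \iota(x)g=\iota(x')\iff xg=x'\qquad\text{for all $x,x'\in X$ and $g\in S$.} \]
In particular, $\iota$ is injective.
\end{lemma}

\begin{proof}
Suppose first that $X$ lies in one orbit $x_0G$, and write each $x\in X$ as $x_0g_x$. Let $L$ be generated by the elements $g_xgg_{x'}^{-1}$ with $x,x'\in X$, $g\in S$ and $xg=x'$. Then $L$ fixes $x_0$. Moreover $L$ is finitely generated. Indeed, in a finitely generated abelian subgroup $P$ the solutions of $xg=x'$, if there are any, form a coset $P_xg_0$ of the stabilizer $P_x$. They contribute to $L$ only the finitely generated group $g_xP_xg_x^{-1}$ and the element $g_xg_0g_{x'}^{-1}$.

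Choose a non-zero vector $u$ with stabilizer $L$ and put $\iota(x)=ug_x$. The equation $\iota(x)g=\iota(x')$ says that $g_xgg_{x'}^{-1}\in L$. For $g\in S$ this follows from $xg=x'$ by the definition of $L$, and it implies $xg=x'$ because $L$ fixes $x_0$.

In general, take the direct sum of these representations over the orbits which meet $X$. Non-zero vectors in different summands lie in different orbits, so the equivalence still holds. To make the sum faithful, add a summand containing a vector with trivial stabilizer.
\end{proof}

\section{Deciding membership in 3-manifold groups}\label{sec:proof}

In Sections \ref{sec:cert} to \ref{sec:algorithm} we fix a finite presentation $\pi=\langle A\mid R\rangle$ and words $w_1,\dots,w_k,z$, and we write $H=\langle w_1,\dots,w_k\rangle\leq\pi$.

\subsection{Certificates of non-membership}\label{sec:cert}

A \emph{matching} consists of an integer $n\geq1$ and, for each $e$ in a finite index set,
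\begin{enumerate}
\item two monomorphisms $\alpha_e,\beta_e\colon\Z^{d_e}\to\GL_n(\Z)$, where $d_e\geq0$, and
\item a finite set $M_e\subset\Z^n\times\Z^n$ such that
\begin{equation}\label{eq:match}
T_{\alpha_e}(u_1,u_2)=T_{\beta_e}(u_1',u_2')\quad\text{for all }(u_1,u_1'),(u_2,u_2')\in M_e.
\end{equation}
\end{enumerate}
It defines the multiple HNN extension
\[ \Pi=\big\langle \GL_n(\Z),\ t_e\ \big|\ t_e^{-1}\alpha_e(a)t_e=\beta_e(a)\text{ for all $e$ and all $a\in\Z^{d_e}$}\big\rangle. \]
By \eqref{eq:match}, the rule
\[ \big(u\alpha_e(a)\big)\cdot t_e=u'\beta_e(a)\qquad\text{for }(u,u')\in M_e\text{ and }a\in\Z^{d_e} \]
is a well-defined bijection between two subsets of $\Z^n$. We let $t_e^{-1}$ act by the inverse bijection, and we let matrices act as usual. Every word $W$ in the matrices and the letters $t_e^{\pm1}$ then gives a partially defined map $y\mapsto y\cdot W$, obtained by applying the letters in turn.

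\begin{lemma}\label{lem:britton}
If $W$ represents $1\in\Pi$ and $y\cdot W$ is defined, then $y\cdot W=y$.
\end{lemma}

\begin{proof}
We use induction on the number of letters $t_e^{\pm1}$. We may assume that these alternate with single matrices. If there are none, then $W$ is the identity matrix, because $\GL_n(\Z)$ embeds in $\Pi$. Otherwise Britton's Lemma \cite[Section~IV.2]{LS77} says that $W$ has a subword $t_e^{-1}\alpha_e(a)t_e$ or $t_e\beta_e(a)t_e^{-1}$. By the definition of the action of $t_e$, this subword acts as $\beta_e(a)$, respectively $\alpha_e(a)$, wherever it is defined. Replacing it by that matrix changes neither the element of $\Pi$ nor the vector $y\cdot W$.
\end{proof}

A \emph{certificate} for $z\notin H$ consists of a matching, a homomorphism $f\colon\pi\to\Pi$, words $W_1,\dots,W_k,Z$ representing $f(w_1),\dots,f(w_k),f(z)$, and a vector $y\in\Z^n$, such that all of $y\cdot W_1,\dots,y\cdot W_k,y\cdot Z$ are defined and
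\[ y\cdot W_1=\dots=y\cdot W_k=y,\qquad y\cdot Z\neq y. \]

\begin{proposition}\label{prop:sound}
If a certificate exists, then $z\notin H$, and a search will find a certificate.
\end{proposition}

\begin{proof}
If $z\in H$, then some concatenation $W$ of the words $W_i^{\pm1}$ represents $f(z)$. The word $W^{-1}Z$ represents $1$, but $y\cdot W^{-1}Z=y\cdot Z\neq y$. This contradicts Lemma~\ref{lem:britton}.

A certificate is a finite object, since $f$ is given by one word for each generator in $A$. Lemma~\ref{lem:orbit} lets us check \eqref{eq:match} and evaluate $y\cdot W_i$ and $y\cdot Z$. It also lets us check that $\alpha_e$ and $\beta_e$ are injective, because the kernel is the intersection of the stabilizers of the standard basis vectors. What remains is a finite list of equations in $\Pi$, which say that $f$ kills $R$ and that $W_i$ and $Z$ represent the right elements. If they hold, we confirm them by enumerating the consequences of the relations of $\Pi$. So we can run through all candidates, checking them in parallel.
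\end{proof}

\subsection{The existence of certificates}

\begin{proposition}\label{prop:complete}
If $\pi$ embeds in a group in $\CC$ and $z\notin H$, then a certificate exists.
\end{proposition}

\begin{proof}
Let the graph of groups have vertex groups $G_v$. Orient each edge $e$, say from $e_-$ to $e_+$, and let $\alpha_e\colon\Z^{d_e}\to G_{e_-}$ and $\beta_e\colon\Z^{d_e}\to G_{e_+}$ be the edge monomorphisms. Following Serre \cite[Section~I.5.1]{Se80}, put
\[ \Phi=\big\langle G_v,\ t_e\ \big|\ t_e^{-1}\alpha_e(a)t_e=\beta_e(a)\big\rangle. \]
The fundamental group at a vertex $v_0$ is the subgroup of $\Phi$ represented by the words $g_0t_{e_1}^{\pm1}g_1\cdots t_{e_m}^{\pm1}g_m$ in which $e_1^{\pm1}\cdots e_m^{\pm1}$ is a loop at $v_0$ and each $g_i$ lies in the group of the vertex reached after $i$ steps. We regard $\pi$ as a subgroup of it, and we choose such words $W_1,\dots,W_k,Z$ for $w_1,\dots,w_k,z$. Each prefix of one of these words ends at a definite vertex, the empty prefix at $v_0$.

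Let $\Omega=H\backslash\Phi$. Let $X_v\subset\Omega$ be the finite set of cosets $Hp$, where $p$ is a prefix ending at $v$. Let $S_v\subset G_v$ consist of $1$, the letters from $G_v$ in our words, and the images of the edge groups at $v$. Lemma~\ref{lem:copy} gives faithful representations $U_v$ of $G_v$ and maps $\iota_v\colon X_v\to U_v$. Put $\Z^n=\bigoplus_vU_v$, with $G_v$ acting trivially on the summands other than $U_v$. We may now regard the elements of $G_v$ as matrices, and $\alpha_e,\beta_e$ as monomorphisms to $\GL_n(\Z)$. Define
\[ M_e=\big\{\big(\iota_{e_-}(x),\iota_{e_+}(xt_e)\big) : x\in X_{e_-}\text{ and }xt_e\in X_{e_+}\big\}. \]
For two such points $x_1,x_2$ and any $a\in\Z^{d_e}$ we have
\begin{align*}
\iota_{e_-}(x_1)\alpha_e(a)=\iota_{e_-}(x_2)
&\iff x_1\alpha_e(a)=x_2\\
&\iff x_1t_e\beta_e(a)=x_2t_e\\
&\iff \iota_{e_+}(x_1t_e)\beta_e(a)=\iota_{e_+}(x_2t_e).
\end{align*}
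This is \eqref{eq:match}, so we have a matching. There is an evident homomorphism $\Phi\to\Pi$, and we let $f$ be its restriction to $\pi$.

Put $y=\iota_{v_0}(H)$. By induction on length, $y\cdot p=\iota_v(Hp)$ for every prefix $p$ ending at $v$. The inductive step follows from the choice of $S_v$ for a letter in $G_v$, and from the definition of $M_e$ for a letter $t_e^{\pm1}$. Thus $y\cdot W_i=\iota_{v_0}(Hw_i)=y$. Finally $y\cdot Z=\iota_{v_0}(Hz)\neq y$, because $Hz\neq H$ and $\iota_{v_0}$ is injective.
\end{proof}

\subsection{The algorithm}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We run two searches in parallel. The first tries to confirm that $z\in H$, as in Section~\ref{sec:earlier}.

The second lists the finite-index subgroups $\pi_0\leq\pi$, by listing the transitive actions of $\pi$ on finite sets. If the coset $\pi_0z$ is not in the $H$-orbit of the coset $\pi_0$, we answer that $z\notin H$. Otherwise we find $h\in H$ with $z_0=zh^{-1}\in\pi_0$. Then $z\in H$ if and only if $z_0$ lies in $H_0=H\cap\pi_0$. The Reidemeister--Schreier process gives a finite presentation of $\pi_0$, together with words for $z_0$ and for finitely many generators of $H_0$. We start a search for a certificate for $z_0\notin H_0$, in parallel with those already running. If we find one, we answer that $z\notin H$.

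By Proposition~\ref{prop:sound} every answer is correct. If $z\in H$, the first search stops. If $z\notin H$, the second stops by Proposition~\ref{prop:complete}, applied to a finite-index subgroup $\pi_0$ which embeds in a group in $\CC$.
\end{proof}

\subsection{Subgroups of the geometric pieces}

We call a 3-manifold \emph{hyperbolic} if it is orientable and its interior has a complete hyperbolic metric of finite volume. We quote the following theorem; see \cite{AFW15a} for a full account.

\begin{theorem}\label{thm:hyp}
Let $G$ be the fundamental group of a hyperbolic $3$-manifold. Then $G$ embeds in some $\GL_n(\Z)$. For each finitely generated $L\leq G$ there is a finite-index subgroup $G_0\leq G$ such that $L\cap G_0$ is a retract of $G_0$ or the kernel of a homomorphism $G_0\to\Z$.
\end{theorem}

The sources are as follows. By Agol \cite{Ag13} and Wise \cite{Wi21}, $G$ is virtually compact special. Hence it is linear over $\Z$ \cite{HW08}, and each geometrically finite subgroup is a retract of a finite-index subgroup \cite[Theorem~1.3]{CDW12}. Suppose that $L$ is not geometrically finite. By tameness \cite{Ag04,CG06} and Canary's covering theorem \cite{Ca96}, it contains with finite index the fibre group $K$ of a finite cover which fibres over the circle. If $G_0$ is the fundamental group of that cover, then $(L\cap G_0)/K$ is a finite subgroup of $\Z$, so $L\cap G_0=K$.

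\begin{lemma}\label{lem:pieces}
A group $G$ is subgroup observable if it is the fundamental group of a hyperbolic $3$-manifold, or if it has a finite-index subgroup $F\times\Z$ with $F$ free of finite rank.
\end{lemma}

\begin{proof}
The first case follows from Theorem~\ref{thm:hyp} and Lemma~\ref{lem:criterion}.

In the second case let $L\leq G$ be finitely generated, let $L_0=L\cap(F\times\Z)$, and let $\bar L$ be the projection of $L_0$ to $F$. By M.~Hall's theorem \cite{Ha49}, the finitely generated group $\bar L$ is a free factor of a finite-index subgroup $F_0\leq F$. So there is a retraction $r\colon F_0\to\bar L$. If $L_0\cap\Z$ is trivial, then $L_0\cong\bar L$, and $G_0=F_0\times\Z$ retracts onto $L_0$ by the composition $G_0\to F_0\to\bar L\to L_0$. Otherwise $L_0$ has finite index in $\bar L\times\Z$. Then its preimage $G_0$ under $r\times\mathrm{id}$ has finite index in $F_0\times\Z$ and retracts onto $L_0$. In both cases $L\cap G_0=L_0$. Since $F\times\Z$ embeds in $\GL_2(\Z)\times\GL_2(\Z)$, Lemma~\ref{lem:criterion} applies.
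\end{proof}

\subsection{The decomposition of a 3-manifold}

We use three standard facts, for which we refer to \cite{AFW15a,Sc83}.
\begin{enumerate}
\item A closed orientable 3-manifold is a finite connected sum of prime manifolds (Kneser).
\item A closed orientable prime 3-manifold is Seifert fibred, or it can be cut along a finite, possibly empty, family of disjoint $\pi_1$-injective tori into pieces which are hyperbolic or are Seifert fibred with non-empty boundary (Geometrization).
\item A Seifert fibred manifold is finitely covered by an orientable circle bundle over an orientable surface. If the boundary is non-empty, this bundle is a product, so its fundamental group is $F\times\Z$ with $F$ free of finite rank.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:topology}]
After passing to a double cover, we may assume that our manifold $N$ is orientable. If $N$ has boundary, then it is a retract of its double, so $\pi_1N$ embeds in the fundamental group of the double. We may therefore also assume that $N$ is closed. By (1) we have $\pi_1N=\pi_1N_1*\dots*\pi_1N_m$ with each $N_i$ prime.

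We claim that each $\pi_1N_i$ has a finite-index subgroup $K_i\in\CC$. If $N_i$ is not Seifert fibred, then $\pi_1N_i\in\CC$ by (2), (3) and Lemma~\ref{lem:pieces}. Otherwise it is finitely covered by a circle bundle as in (3). If the base is a sphere, then the group of the bundle is cyclic, and we take $K_i$ to be trivial or $\Z$. If not, we cut the bundle along the torus over a non-separating simple closed curve. This exhibits its group as an HNN extension of $F\times\Z$ over $\Z^2$, which lies in $\CC$ by Lemma~\ref{lem:pieces}. The claim follows.

Let $K$ be the preimage of $\prod K_i$ under the map $\pi_1N\to\prod\pi_1N_i$. It has finite index, and it meets each conjugate of $\pi_1N_i$ in a conjugate of $K_i$. By the Kurosh Subgroup Theorem, $K$ is a free product of finitely many copies of the $K_i$ and of $\Z$. The class $\CC$ contains $\Z$, and it is closed under free products because trivial edge groups are allowed. Hence $K\in\CC$.
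\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{An example and open questions}\label{sec:end}

A small example, though not a 3-manifold group, shows how a certificate can see what finite quotients miss. Let $\pi=\langle x,t\mid t^{-1}xt=x^2\rangle$, $H=\langle x\rangle$ and $z=txt^{-1}$. Since $z$ is conjugate to $x$ and $z^2=x$, these two elements generate the same subgroup in every finite quotient. Now send $x$ to the block matrix $X=(-1)\oplus\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and put $\alpha(a)=X^a$ and $\beta(a)=X^{2a}$. With $u=(1,0,0)$ and $y=(0,0,1)$, the set $M=\{(y,u),(2y,-u)\}$ satisfies \eqref{eq:match}. We have $yX=y$ and $y\cdot tXt^{-1}=2y$, which certifies that $z\notin H$.

Our algorithm is a blind search, and we have proved no explicit bound on its running time.

\begin{question}
For $3$-manifold groups, are the index of $\pi_0$ and the size of a smallest certificate bounded by an elementary function of the length of the input?
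\end{question}

Observable subgroups are separable, as one sees by reducing the vector modulo large integers. So Lemma~\ref{lem:pieces} implies that hyperbolic 3-manifold groups are subgroup separable, and we do not expect it to have an easy proof independent of Theorem~\ref{thm:hyp}. On the other hand, Section~\ref{sec:cert} needs only a family of actions in which the sets $T_\alpha(u_1,u_2)$ can be computed. This suggests a variant of a question raised in \cite{FW16}.

\begin{question}
Can linear actions be replaced by actions coming directly from hyperbolic geometry, so as to give an equally short proof which avoids virtual specialness?
\end{question}

\end{document}
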